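# The Ehrenfest Time Is the Sharp Horizon for Neural Network Emulation of Wigner Function Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neural networks have been trained to predict how the Wigner function of a Gaussian wave packet depends on its initial data and on $\hbar$. That work treated the harmonic oscillator and gave no error bound. We determine how far such emulation can go. For a broad class of anharmonic and driven potentials in any fixed dimension, one ReLU network of size polylogarithmic in $1/h$ reproduces the Wigner function to any fixed order in $\hbar$, simultaneously for all $\hbar\in[h,1]$. It does so up to any fixed fraction below one of the Ehrenfest time $T_E=(2\lambda)^{-1}\log(1/\hbar)$. This horizon is sharp if one-way permutations exist. For one smooth driven potential on the line, along a sequence $\hbar\to0$, no network of polylogarithmic size has asymptotically smaller mean-square error than the zero function at a time $(1+o(1))T_E$.

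## 1 Introduction

As $\hbar$ decreases, a quantum state develops finer structure and becomes more expensive to resolve on a grid. Neural networks might avoid this cost. Majid [1] trained a network to map the initial parameters of a Gaussian wave packet, together with $\hbar$, to the means and widths of its Wigner function at a fixed later time. The system was the one-dimensional harmonic oscillator, and the evidence was a training loss of about $0.039$. Anharmonic systems were left for future work.

Related studies learn expectation values [2], the parameters of Gaussian packets [3], or signed samplers for the Wigner equation [4]. They are numerical, and [3] identifies long times as an open difficulty. On the analytical side, Gaussian wave packet expansions of fixed order are controlled up to one third of the Ehrenfest time $T_E$ [5,6]. WKB descriptions go further in special geometries [7,8]. Numerical methods are surveyed in [9].

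Here we ask when the whole Wigner function, including its interference fringes, has an emulator of size polynomial in $\log(1/\hbar)$. We prove two results.

1. Such an emulator exists up to time $(1-\varepsilon)T_E$, with error $O(\hbar^N)$ for any fixed $N$. No hyperbolicity is assumed, and caustics are allowed (Theorem 1).
2. Under a standard cryptographic assumption, emulation can fail completely at time $(1+o(1))T_E$, already in one dimension (Theorem 2).

Section 2 fixes the setting. Section 3 constructs the emulator's components and the hard potential. Section 4 states and proves the theorems, and Sections 5 and 6 discuss their scope.

## 2 Theoretical Background: Wigner Functions, the Ehrenfest Time and Networks

### 2.1 The Wigner Function

For $f,g\in L^2(\mathbb R^d)$ and $z=(x,p)$, put
$$w(f,g)(z)=\int \overline{f(x+y)}\,g(x-y)\,e^{2ip\cdot y/\hbar}\,dy .$$
The Wigner function of a unit vector $\psi$ is $(\pi\hbar)^{-d}w(\psi,\psi)$. We emulate its normalized form $w=w(\psi,\psi)$, which takes values in $[-1,1]$.

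We use the following standard facts [10]. Let $T(z)=e^{i(p\cdot\hat x-x\cdot\hat p)/\hbar}$, and let $\Pi$ be the parity operator. Then
$$w(f,g)(z)=\langle f,T(2z)\Pi g\rangle,\qquad |w(f,g)|\le\|f\|\,\|g\|. \tag{1}$$
Moyal's identity reads
$$\langle w(f,g),w(f',g')\rangle=(\pi\hbar/2)^d\,\langle f',f\rangle\langle g,g'\rangle . \tag{2}$$
Hamiltonians of degree at most two transport $w$ exactly along their classical flow.

### 2.2 The Classical Limit and the Ehrenfest Time

Let $H(t)=|\hat p|^2/2+V(\hat x,t)$. Let $K\subset\mathbb R^{2d}$ be a compact box of initial points, possibly a single point. We make two assumptions.

**(A1)** Either $V$ is a time-independent polynomial tending to $+\infty$, or $V$ is smooth and the functions $\nabla V(0,t)$ and $\nabla^2V(x,t)$ satisfy uniform Gevrey bounds $|\partial^\alpha f|\le C^{|\alpha|+1}(\alpha!)^\gamma$ in $(x,t)$.

**(A2)** The classical orbits $z_t=(x_t,p_t)$ starting in $K$, and the linearized flow $S$ along them, satisfy
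$$|z_t|\le C(1+t)^C,\qquad \|S(t,t')\|\le Ce^{\lambda(t-t')}\quad(0\le t'\le t)$$
for some $\lambda>0$.

Under (A1) the propagator is unitary (see [11] for the second case), and Duhamel's formula applies to smooth curves of Schwartz functions. Confining polynomials and driven pendulums satisfy both assumptions for a suitable $\lambda$. The Ehrenfest time is
$$T_E(\hbar)=\frac{1}{2\lambda}\log\frac1\hbar .$$

### 2.3 Gaussian States and Their Emulators

The initial state is the normalized packet
$$\psi_0(x)\propto\exp\Big(-\frac{|x-x_0|^2}{2\sigma^2\hbar}+\frac{i\,p_0\cdot x}{\hbar}\Big),\qquad z_0\in K,\quad \sigma\in[\tfrac12,2]. \tag{3}$$

A feedforward ReLU network has *size at most $n$* if it has at most $n$ nonzero weights and biases, each of modulus at most $2^n$. Circuits are Boolean and may contain hard-wired constants. They receive real inputs rounded to polynomially many bits. The letter $C$ denotes constants that may change from line to line. They never depend on $\hbar$, on the accuracy parameters $h,n,\nu$, on the seed length $m$, or on the inputs.

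The lower bound uses the following hypothesis.

**(G)** For even $m$ there are injective maps $\Gamma:\{0,1\}^m\to\{0,1\}^{2m}$, computed by circuits of polynomial size, that are pseudorandom. That is, every polynomial-size circuit family distinguishes $\Gamma(u)$, with $u$ uniform, from a uniform string with advantage only $m^{-\omega(1)}$.

Hypothesis (G) holds if there are one-way permutations secure against polynomial-size circuits. This is the construction of Blum–Micali and Yao with the Goldreich–Levin predicate [12, §3.4].

## 3 Methodology

### 3.1 Factorizing the Evolved Packet

We first compress the dynamics into a bounded number of parameters. Let $\hat Z$ denote position and momentum for $\hbar=1$, and let $g=\pi^{-d/4}e^{-|x|^2/2}$. For fixed integers $n_1,\dots,n_J\ge0$, define
$$\mathcal A(b,\ell)=\Big\langle g,\ \prod_{j=1}^J e^{ib_j(\ell_j\cdot\hat Z)^{n_j}}\,g\Big\rangle,\qquad b_j\in\mathbb R,\quad \ell_j\in\mathbb R^{2d}.$$

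**Proposition 1.** *Assume (A1) and (A2), and fix $\varepsilon\in(0,1)$ and $N\ge1$. There are integers $J,n_1,\dots,n_J$ and functions $b,\ell$ of $(z_0,\sigma,\hbar,t,z)$ such that*
$$|w(z,t)-\mathcal A(b,\ell)|\le C\hbar^N\qquad\text{for }0\le t\le(1-\varepsilon)T_E(\hbar).$$
*For $\hbar\in[h,1]$, $t\le T_E(h)$ and $|z|_\infty\le h^{-N}$, where $h\le\frac12$, these functions and their Lipschitz constants are at most $h^{-C}$. Circuits of size polynomial in $\log(1/h)$ compute them to any fixed power of $h$.*

The proof applies the product method of Wei and Norman [13] to a truncated Weyl algebra.

*Proof. Step 1: the moving frame.* Up to a phase, $\psi(t)=T(z_t)u(t)$, where $u(0)$ is the packet (3) centered at the origin and
$$i\hbar\,\partial_tu=\Big(\tfrac12|\hat p|^2+\sum_{k=2}^{M-1}V_k(\hat x,t)+R_M(\hat x,t)\Big)u. \tag{4}$$
Here $V_k$ is the Taylor term of degree $k$ of $V(\cdot,t)$ at $x_t$. Its coefficients are bounded, and $|R_M|\le C|x|^M$. In the polynomial case we take $M>\deg V$.

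*Step 2: the algebra.* Consider polynomials in $\hat z$ and $\hbar$. Give $\hat z$ weight 1 and $\hbar$ weight 2, so that the commutation relations are homogeneous. Powers of linear forms span the homogeneous polynomials, and the Weyl quantization of $(\ell\cdot z)^n$ is $(\ell\cdot\hat z)^n$. Hence the symmetric elements of weights $3,\dots,M-1$ have a real basis $E_1,E_2,\dots$ consisting of elements $\hbar^{i}(\ell\cdot\hat z)^{n}$. Let $k_j$ be the weight of $E_j$, and put
$$B(c)=e^{-ic_1E_1/\hbar}\,e^{-ic_2E_2/\hbar}\cdots .$$

Each factor is unitary and preserves Schwartz space. Since $[E_j,\hat z]$ commutes with $E_j$, conjugation by the $j$th factor adds to $\hat z$ exactly $c_j$ times an element of weight $k_j-1$.

Give $c_j$ the *order* $k_j-2$. Then conjugation by any product of these factors or their inverses changes an element of weight $k$ by a finite sum of terms
$$(\text{monomial in }c\text{ of order }\nu)\times(\text{fixed element of weight }k+\nu),\qquad \nu\ge1. \tag{5}$$

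Say that $u$ is *$r$-localized*, where $r\ge\sqrt\hbar$, if $\|Pu\|\le C_Pr^k$ for every element $P$ of weight $k$ and every $k$. The initial state is $\sqrt\hbar$-localized.

*Step 3: one time block.* Consider a block of length $\tau_0$, with local time $\tau$, and put $\Lambda=(2+\tau_0)e^{\lambda\tau_0}$. Let $\mu(\tau)$ be the propagator of the quadratic part of (4) on this block, so that $\mu^*\hat z\mu=S\hat z$. By (A2),
$$\mu^*\sum_{k=3}^{M-1}V_k\,\mu=\sum_ja_j(\tau)E_j,\qquad |a_j|\le C\Lambda^{k_j}\le C\Lambda^{3(k_j-2)} .$$

For a curve $c(\tau)$ we have $i\hbar\,\partial_\tau B=\big(\sum_j\dot c_jE_j'\big)B$, where $E_j'$ is $E_j$ conjugated by the preceding factors. We require the terms of weight below $M$ to equal $\sum_j a_jE_j$. By (5), this is the triangular system
$$\dot c_i=a_i-\sum_{j:\,k_j<k_i}\dot c_j\,Q_{ij}(c),\qquad c(0)=0, \tag{6}$$
where $Q_{ij}$ is a real polynomial of order $k_i-k_j$. Induction on the weight gives
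$$|\dot c_i|\le C\Lambda^{4(k_i-2)-1},\qquad |c_i|\le C\Lambda^{4(k_i-2)}.$$
The unmatched terms have weights $k\ge M$ and coefficients at most $C\Lambda^{4(k-2)}$.

Suppose $u$ is $r$-localized and $\Lambda^4r\le C$. By (5), $Bu$ is $r$-localized, so $\mu Bu$ is $e^{\lambda\tau}r$-localized. Moreover, $\mu Bu$ solves (4) up to a residual of norm at most $C(\Lambda^4r)^M$. By Duhamel's formula, its distance from the exact solution starting at $u$ is at most $C\hbar^{-1}\tau_0(\Lambda^4r)^M$.

*Step 4: iteration.* Split $[0,t]$ into $L=\lceil16/\varepsilon\rceil$ equal blocks, so that $\Lambda\le C\hbar^{-1/L}$. Apply Step 3 to each block in turn, starting from the approximation produced by the previous one. The localization radius is always at most $\sqrt\hbar\,e^{\lambda t}\le\hbar^{\varepsilon/2}$, and therefore $\Lambda^4r\le C\hbar^{\varepsilon/4}$. By unitarity the errors add. For $M\ge4(N+2)/\varepsilon$ we obtain
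$$\|u(t)-\mu_LB_L\cdots\mu_1B_1u(0)\|\le C\hbar^N .$$

Move all the $\mu_l$ to the left, which only changes the linear forms in the $B_l$. Then rescale so that $\hbar=\sigma=1$. By (1) and linear covariance,
$$w(z,t)=\langle Ug,T(2\zeta)\Pi Ug\rangle+O(\hbar^N).$$
Here $\zeta$ is the rescaled point $S(t,0)^{-1}(z-z_t)$, and $U$ is a product of a fixed number of factors $e^{ib(\ell\cdot\hat Z)^n}$. The operator $T(2\zeta)$ is such a factor too. Commuting $\Pi$ through $U$ reverses the signs of the linear forms, and $\Pi g=g$. This gives the form $\mathcal A(b,\ell)$.

*Step 5: computing the parameters.* Put $n=\lceil\log_2(1/h)\rceil$. Up to time $T_E(h)$ the orbits stay in a ball of radius $n^C$. Cover this region of space-time by polynomially many overlapping cubes of side $\varrho$, an inverse power of $n$.

On each cube, replace $\nabla V$ and its first $M$ spatial derivatives by hard-wired Taylor polynomials of degree $\nu$, a large multiple of $n$. The remainder is at most $n^C(C\nu^{\gamma-1}\varrho)^\nu$, which is below $2^{-\nu}$ for suitable $\varrho$. The polynomials are bounded by $n^C$ on complex cubes of the same size.

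On time steps of inverse polynomial length, the resulting equations for $z_t$ and $S$ therefore have geometrically convergent power series solutions, computable by recursion. By (6), the $c_j$ are iterated integrals of polynomials in these solutions and the Taylor data. The Hessian of $V$ is bounded near the orbits, so Gronwall's inequality shows that all errors grow by at most a factor $2^{Cn}$. The same estimate gives the size and Lipschitz bounds. ∎

### 3.2 Evaluating the Oscillatory Amplitude

The amplitude $\mathcal A$ is an oscillatory integral whose stationary points may degenerate in any way. We avoid classifying them by using subanalytic geometry.

Throughout, "subanalytic" means globally subanalytic, which includes semialgebraic. A *constructible* function is a polynomial in subanalytic functions and logarithms of positive subanalytic functions. We use three published results.

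* **(S1)** If $f(x,y)$ is constructible and integrable in $y$ for every $x$, then $\int f(x,y)\,dy$ is constructible [14, Theorem 1.3].
* **(S2)** A constructible function of one variable that tends to $0$ at $+\infty$ is $O(y^{-r})$ for some $r>0$ [14, Proposition 1.5].
* **(S3)** A subanalytic function is given by terms on the pieces of a finite partition, and the pieces are defined by sign conditions on terms [15; 16, Corollary 2.15]. A *term* is a finite composition of arithmetic operations, roots and restricted analytic functions. The latter are analytic near a cube $[-1,1]^k$ and are set to zero outside that cube.

Call a function *$\nu$-simple* if it is a composition of at most $C$ maps of two kinds: polynomials in at most $C$ variables, and continuous piecewise polynomials in one variable. Their coefficients and breakpoints must be rational. Their degrees, numbers of pieces and bit lengths must be at most $\nu^C$.

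**Lemma 2.** *Let $F$ be bounded and constructible on $\mathbb R^k$. For every $\nu\ge2$ there is a $\nu$-simple $\tilde F$ with $\int_{[-2^\nu,2^\nu]^k}|F-\tilde F|\le2^{-\nu}$.*

*Proof.* By (S3), $F$ is a fixed finite composition of

* polynomials;
* functions analytic near a cube, applied after clipping each coordinate to $[-1,1]$;
* the singular maps $\operatorname{sgn}y$, $y^{-1}$, $|y|^{1/r}$ and $\log|y|$, each defined to be $0$ at $0$.

Indeed, indicators of sign conditions are polynomials in signs. Logarithms enter only the final polynomial, so the other intermediate values $y_i(x)$ are subanalytic.

Let $\mathcal E_\eta$ be the set where some $y_i$ satisfies $0<|y_i|<\eta$ or $|y_i|>1/\eta$. These sets decrease to the empty set as $\eta\downarrow0$. By (S1), dominated convergence and (S2),
$$\int_{\mathcal E_\eta}(1+|x|^2)^{-k}\,dx\le C\eta^r$$
for some $r>0$. Thus $\eta=2^{-C\nu}$ makes the measure of $\mathcal E_\eta$ in the cube as small a multiple of $2^{-\nu}$ as we wish.

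Let $\delta$ be a large fixed power of $\eta$. Replace each singular map by a continuous piecewise polynomial that vanishes on $|y|\le\eta/4$ and is accurate to $\delta$ on $\eta/2\le|y|\le2/\eta$. By analyticity, degree $O(\nu)$ suffices on each of the $O(\nu)$ dyadic intervals. Approximate the analytic functions to $\delta$ by polynomials of degree $O(\nu)$, and round all constants.

Outside $\mathcal E_\eta$, each exact argument of a singular map is either zero or has modulus in $[\eta,1/\eta]$. Induction through the composition bounds all errors there by $\delta\eta^{-C}$, which is below $\eta/4$ and $2^{-(k+2)\nu-k}$ for our choice of $\delta$. Finally, clip the output to a fixed interval containing the range of $F$. This controls the contribution of $\mathcal E_\eta$. ∎

**Lemma 3.** *Let $P(\theta,u)$ be a real polynomial. Let $a(\theta,u)$ be bounded, semialgebraic, and uniformly Lipschitz in $\theta\in\mathbb R^l$. For $|\theta|\le2^n$, a circuit of size $n^C$ computes*
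$$I(\theta)=\int_{[-1,1]^k}a(\theta,u)\,e^{iP(\theta,u)}\,du$$
*to within $2^{-n}$.*

*Proof.* We integrate over sublevel sets of the phase, a classical reduction also used in [17]. By (S1), the bounded function
$$F(\theta,s)=\int_{[-1,1]^k}a(\theta,u)\,1_{\{P(\theta,u)\le s\}}\,du$$
is constructible. Let $R=2^{Cn}$ bound $|P|$ for $|\theta|\le2^{n+1}$. Since $e^{iP}=e^{iR}-i\int_P^Re^{is}ds$,
$$I(\theta)=e^{iR}\int_R^{R+1}F(\theta,s)\,ds-i\int_{-R}^Re^{is}F(\theta,s)\,ds .$$
Define $\tilde I$ by substituting the function $\tilde F$ of Lemma 2, with $\nu$ a large multiple of $n$. Then $\int_{|\theta|\le2^{n+1}}|I-\tilde I|\,d\theta\le2^{-\nu}$.

The function $I$ is $2^{Cn}$-Lipschitz, so it suffices to compute it on a translate of a grid of mesh $\Delta=2^{-Cn}$. Averaged over all translates, the sum of $|I-\tilde I|$ over the grid is at most $\Delta^{-l}2^{-\nu}$. Some translate therefore makes this sum smaller than $2^{-n-3}$. On the region in question, $\tilde I$ has Lipschitz constant at most $2^{n^C}$. We may thus round the translation to polynomially many bits and hard-wire it.

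At such a grid point, $s\mapsto\tilde F(\theta,s)$ has polynomially many polynomial pieces, of polynomial degree and bit length. They can be found in polynomial time by following the bounded composition and isolating real roots of univariate rational polynomials [18, Chapter 10]. On each piece the integrals are elementary, and can be evaluated to the required precision in polynomial time. ∎

**Lemma 4.** *On $|b|,|\ell|\le2^n$ there is a $2^{Cn}$-Lipschitz function $\mathcal A_n$ with $|\mathcal A-\mathcal A_n|\le2^{-n}$. A circuit of size $n^C$ computes it to within $2^{-n}$.*

*Proof.* Let $f_j(y)=e^{ib_jy^{n_j}}$. Let $\tilde f_j$ be the convolution of $f_j1_{[-R,R]}$ with the Fejér kernel of bandwidth $\Omega$. Then $|\tilde f_j|\le1$. For $|y|\le R/2$ and $0<\delta<1$,
$$|\tilde f_j(y)-f_j(y)|\le C2^nR^{n_j}\delta+C/(\Omega\delta).$$

Conjugation by a partial product $U$ of the factors in $\mathcal A$ sends $\hat Z$ to a polynomial of bounded degree with coefficients at most $2^{Cn}$. Hence $\|(\ell_j\cdot\hat Z)Ug\|\le2^{Cn}$. Choose $R$, then $1/\delta$, then $\Omega$ as sufficiently large powers of $2^n$. By Chebyshev's inequality and telescoping, replacing every $f_j$ by $\tilde f_j$ changes $\mathcal A$ by at most $2^{-n}$. Call the result $\mathcal A_n$.

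The Weyl relations give
$$\mathcal A_n=\int_{\substack{|y_j|\le R\\ |s_j|\le\Omega}}\ \prod_j\frac{1-|s_j|/\Omega}{2\pi}\ e^{iP(y,s)}\,e^{-|\xi|^2/4}\,dy\,ds,\qquad \xi=\sum_js_j\ell_j,$$
$$P=\sum_j\big(b_jy_j^{n_j}-s_jy_j\big)-\frac12\sum_{j<k}s_js_k\,\omega(\ell_j,\ell_k),$$
where $[\ell\cdot\hat Z,\ell'\cdot\hat Z]=i\omega(\ell,\ell')$. This formula proves the Lipschitz bound.

Let $\rho$ be a large multiple of $n$. Fix a piecewise linear cutoff $\vartheta$ equal to $1$ on $[-1,1]^{2d}$ and supported in $[-2,2]^{2d}$. Periodize $e^{-|\xi|^2/4}$ with period $4\rho$, and truncate its Fourier series at index $\rho^2$. By Poisson summation, the product of this trigonometric polynomial with $\vartheta(\xi/\rho)$ approximates $e^{-|\xi|^2/4}$ uniformly within $Ce^{-\rho^2/C}$.

After rescaling the domain, $\mathcal A_n$ is thus approximated by a sum of polynomially many integrals from one fixed family of the kind in Lemma 3. The parameter $\theta$ lists the coefficients of the phase and of the argument of the cutoff. All parameters and prefactors are at most $2^{Cn}$. Apply Lemma 3 with a large multiple of $n$. ∎

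### 3.3 Neural Network Architecture

The network extracts binary digits, runs a circuit, and takes a median. The use of shifted copies and medians follows [19].

**Lemma 5.** *Let $f:[0,1]^k\to\mathbb R$ be $2^{Cn}$-Lipschitz, and computed to within $C2^{-n}$ by a circuit of size $n^C$. Then a ReLU network of size polynomial in $n$ approximates $f$ uniformly within $C2^{-n}$.*

*Proof.* Take a dyadic mesh $\Delta=2^{-Cn}$ fine enough for the Lipschitz bound, and put $\delta=\Delta/(2k+1)$. Successive ReLU ramps of width $\delta$ extract the digits of a coordinate down to scale $\Delta$. They are exact unless that coordinate lies less than $\delta$ below a multiple of $\Delta$. On exact digits, ReLU units implement the circuit exactly. We let the circuit clip its argument to the cube.

Run this network on the $2k+1$ inputs $x+j\delta(1,\dots,1)$, $0\le j\le2k$. Each coordinate spoils at most one copy, so at least $k+1$ outputs are accurate. Their median is then accurate, and minima and maxima compute it exactly. ∎

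### 3.4 A Potential That Computes

We now build a potential that attaches a pseudorandom momentum to each small piece of a stretched packet. The ideas of computing on phase-space digits [20], erasing intermediate results reversibly [21], and storing many bits in an oscillator [22] are known. Here they must be realized by a single $\hbar$-independent potential in time $o(T_E)$.

**Lemma 6.** *Every $S\in SL_2(\mathbb R)$ is the flow of $p^2/2+q(t)x^2/2$ over a time at most $\log\|S\|+C$. One can take $|q|\le1$, with $q$ vanishing near both endpoints and satisfying Gevrey bounds independent of $S$.*

*Proof.* Fix Gevrey transitions of $q$ from $0$ to $1$, from $1$ to $-1$, from $-1$ to $1$, and from $1$ to $0$, each constant near its endpoints. Let $M_1,\dots,M_4$ be their flow matrices. Holding $q=1$ for time at most $2\pi$ gives any rotation. Holding $q=-1$ for time $\theta$ gives a matrix $H_\theta$ of norm $e^\theta$.

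The norm of $M_3H_\theta M_2$ is continuous in $\theta$ and comparable to $e^\theta$. For large $\|S\|$ it therefore equals $\|M_4^{-1}SM_1^{-1}\|$ at some $\theta\le\log\|S\|+C$. Matrices in $SL_2$ of equal norm differ by rotations on the left and right, which we insert. Each remaining $S$ is a product of two large matrices of bounded norm. ∎

**The target state.** Let $m$ be large and even. Put $Y=2^{2m-2}$ and $\eta=m^{-2}$, and choose distinct primes $r_0,\dots,r_{m-1}$ in $(2^{m-1},2^m)$. Identify strings with integers. For integers $-Y/2\le a<Y/2$, define the *type* $\tau(a)=a\bmod m$ and
$$G(a)=2^{2m\tau(a)}\,\Gamma\big(a\bmod r_{\tau(a)}\big).$$

Let $\varphi(y)$ be the positive normalized Gaussian for which $|\varphi|^2$ has mean $0$ and standard deviation $Y/\sqrt m$. Then $|\varphi|^2\le A^2:=\sqrt m/Y$.

Choose a $\frac12$-periodic function $\chi_0$ with values in $[0,1]$ that vanishes within $2\eta$ of $\frac12\mathbb Z$ and equals $1$ beyond distance $3\eta$. Choose it so that
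$$|\chi_0^{(j)}|\le(C/\eta)^j(j!)^2. \tag{7}$$
Define the *branches*
$$\varphi_a(y)=\varphi(y)\,1_{[a,a+1)}(y)\prod_{i=0}^{2m-3}\chi_0(y/2^{i+1}).$$
They are smooth and have disjoint supports. The cutoffs affect a fraction $O(m\eta)$ of $[-Y/2,Y/2]$, so
$$\Big\|\varphi-\sum_a\varphi_a\Big\|^2\le Cm\eta YA^2+Ce^{-m/8}=O(m^{-1/2}). \tag{8}$$

Leibniz's rule gives $|\varphi_a^{(j)}|\le A(C/\eta)^j(j!)^2$. Use phase-space coordinates $(y,v)$ with Planck constant $\hbar'$. Integrating by parts $j$ times and optimizing $j$ gives
$$|w(\varphi_a,\varphi_b)(y,v)|\le CA^2\exp\big(-(\eta|v|/\hbar')^{1/2}/C\big)\;1_{\{|2y-a-b-1|\le1\}}. \tag{9}$$

**Proposition 7.** *There is a potential $V(x,t)$ on the line satisfying (A1), with $|\partial_x^2V|\le1$ and $\partial_xV(0,t)=0$, and there are sequences $m_k\to\infty$, $\hbar_k$, $\kappa_k$, $t_k$ with the following properties. We omit the index $k$.*

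1. *The number $\log(1/\hbar)$ is a fixed power of $m$, and $t\le(\frac12+o(1))\log(1/\hbar)$.*
2. *We have $\sqrt\kappa\le2^{-3m^2}$ and $\hbar':=\hbar/\kappa\le\sqrt\hbar$.*
3. *Start from (3) with $z_0=0$ and $\sigma=1$. In the coordinates $(y,v)=(x,p)/\sqrt\kappa$, the state at time $t$ is within $o(1)$ in $L^2$ of*
$$\Psi=\sum_a\Psi_a,\qquad \Psi_a(y)=e^{i\theta_a}e^{4iG(a)y/\hbar'}\varphi_a(y),$$
*for some real phases $\theta_a$.*

*Proof. Step 1: a program of shears.* A polynomial-size circuit computes $G(a)$ from the bits of $a\bmod Y$. By De Morgan's laws, we may assume that it consists of binary AND and OR gates acting on these bits and their negations. We implement it by shears
$$v\mapsto v+\beta f(y/T)\qquad\text{or}\qquad y\mapsto y+\beta f(v/T).$$
Every $f$ will be 1-periodic, take values in $[0,1]$, vanish near $0$, and satisfy the bound (7).

Store the value $e_j\in\{0,1\}$ of gate $j\ge1$ by adding $e_jY8^j$ to $y$. Initially all $e_j$ are zero. Three kinds of reading are needed.

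* *Input bit $i$, or its negation.* Take $T=2^{i+1}$. Let $f$ agree with the indicator of $[\frac12,1)$, respectively $[0,\frac12)$, at distance at least $\eta$ from $\frac12\mathbb Z$. Stored gate values are multiples of $T$ and have no effect.
* *Gate $j$.* Take $T=Y8^{j+1}$. Modulo $1$, the number $y/T$ lies within $1/56$ of $e_j/8$. Let $f$ equal $0$ within $1/32$ of $0$, and $1$ within $1/32$ of $1/8$.
* *A sum $e\in\{0,1,2\}$ stored in $v$ modulo $4$.* Take $T=4$. Within $1/16$ of $e/4$, let $f$ equal $1_{\{e=2\}}$ for AND, or $1_{\{e\ge1\}}$ for OR.

To evaluate gate $j$, add its two inputs to $v$. Then add $Y8^jf(v/4)$ to $y$, and subtract the two inputs from $v$. After all gates have been evaluated, add $4\cdot2^l$ times output bit $l$ to $v$, for every $l$. Finally, erase the gates in reverse order by the same procedure with $-Y8^j$. The stored output does not interfere, because it is a multiple of $4$.

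Consider points with $y$ in the convex hull of $\operatorname{supp}\varphi_a$ and $|v|\le\eta$. Each shear translates them all by the same vector. At each reading, their arguments lie in one interval on which $f$ is constant, at distance at least $\eta$ from its ends. The total translation is $(0,4G(a))$.

Choose a fixed power $D\ge m^3$ of $m$ such that there are at most $D$ shears and all periods, coefficients and displacements are at most $2^D$. Set
$$\kappa=2^{-D^2},\qquad \hbar=e^{-D^4}.$$

*Step 2: realizing a shear.* Before each shear, use Lemma 6 to arrange that the physical coordinates are
$$(x,p)=(y/T,\ \kappa Tv)\qquad\text{or}\qquad(x,p)=(v/T,\ -\kappa Ty),$$
according to which variable is read. In both frames $dx\wedge dp=\kappa\,dy\wedge dv$. The shear becomes $p\mapsto p+\alpha f(x)$, with $|\alpha|\le\kappa2^{2D}$.

Fix a Gevrey function $\rho$ supported in $(0,1)$, with $\int\rho=1$ and $\int t\rho(t)\,dt=0$. For one unit of local time, apply
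$$V(x,t)=-\alpha\rho(t)\int_0^xf .$$
On an interval where $f$ is constant, the resulting flow is exactly the desired shear followed by free flight. The next linear map compensates for the free flight. After the last shear we pass to the frame $(x,p)=\sqrt\kappa\,(y,v)$.

Since $(C/\eta)^j\le j!\,e^{C/\eta}$, the smallness of $\alpha$ gives $|\alpha f^{(j)}|\le(j!)^3$ and $|\partial_x^2V|\le1$. The Gevrey bounds are therefore uniform in $m$. Each change of frame takes time $O(D^2)$, so the program takes time $O(D^3)$.

*Step 3: quantum evolution of a branch.* During a shear, let $V_a$ be the affine continuation of $V(\cdot,t)$ from the interval occupied by branch $a$. Under $V_a$ and the linear maps, the branch undergoes exactly the prescribed translations, up to phases. Its Wigner function is transported classically. Write $\varphi_a(t)$ for this comparison state.

The points considered in Step 1 move in $x$ by at most $\kappa2^{CD}<\eta/2$ during a shear. Hence $V-V_a$ vanishes along their trajectories. For the other points in the support of $w(\varphi_a,\varphi_a)$, it is at most $C(1+|v|)$, where $v$ is the initial coordinate. The position density is a marginal of the Wigner function, so (9) gives
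$$\|(V-V_a)\varphi_a(t)\|^2\le\frac C{\hbar'}\int_{|v|>\eta}(1+|v|)^2\,|w(\varphi_a,\varphi_a)|\,dy\,dv=O(\hbar^\infty).$$
Apply Duhamel's formula and sum over the $Y$ branches and at most $D$ shears. Together with (8), this shows that the program maps $\varphi$ to $\Psi+o(1)$.

*Step 4: one potential for all $k$.* Set $t_0=0$. Suppose $V$ is defined up to time $t_{k-1}$, and choose an even $m=m_k\ge t_{k-1}$, larger than its predecessors. On $[0,t_{k-1}]$, the potential differs from its quadratic part at the origin by at most $C|x|^3$. The flow $S$ of that quadratic part has norm at most $e^t$.

At the new value $\hbar=\hbar_k$, the state at time $t_{k-1}$ therefore differs from the linearly evolved Gaussian by at most
$$C\hbar^{-1}t_{k-1}\big(\sqrt\hbar\,e^{t_{k-1}}\big)^3=o(1).$$
Use Lemma 6 to undo $S$ and stretch the packet to $\varphi$, in the frame of the first shear. This takes time at most $\frac12\log(1/\hbar)+O(D)$. Then run the program, and let $t_k$ be its finishing time. We obtain $t_k\le\frac12\log(1/\hbar)+O(D^3)$, as required. ∎

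## 4 Results

### 4.1 Emulation Before the Ehrenfest Time

**Theorem 1.** *Assume (A1) and (A2), and fix $\varepsilon\in(0,1)$ and $N\ge1$. There is a constant $C$ such that, for every $h\in(0,\frac12]$, some ReLU network $\Phi$ of size at most $C(1+\log(1/h))^C$ satisfies*
$$|\Phi(z_0,\sigma,\hbar,t,z)-w(z,t)|\le C\hbar^N$$
*for all*
$$z_0\in K,\quad \sigma\in[\tfrac12,2],\quad \hbar\in[h,1],\quad 0\le t\le(1-\varepsilon)T_E(\hbar),\quad |z|_\infty\le h^{-N}.$$

*Proof.* Take $n=O(\log(1/h))$ so that $2^{-n}\le h^N$ and the parameters in Proposition 1 are at most $2^{n-1}$. Consider $\operatorname{Re}\mathcal A_n(b,\ell)$ on the input box with $\hbar\in[h,1]$ and $t\le T_E(h)$, parametrized affinely by a unit cube. By Proposition 1 and Lemma 4, it satisfies the hypotheses of Lemma 5. The resulting network is within $Ch^N$ of $\operatorname{Re}\mathcal A(b,\ell)$. On the stated range, the latter is within $C\hbar^N$ of $w$. ∎

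By (2), $\|w\|_{L^2}=(\pi\hbar/2)^{d/2}$. Thus the error on any fixed box, relative to $\|w\|_{L^2}$, can also be made smaller than any fixed power of $\hbar$.

### 4.2 Failure of Emulation Just After the Ehrenfest Time

**Theorem 2.** *Assume (G). There is a potential on the line satisfying (A1) and (A2), with $K=\{0\}$ and $\lambda=1$, and there are sequences*
$$\hbar_k\to0,\qquad t_k\le(1+o(1))\,T_E(\hbar_k),$$
*with the following property. Let $w_k$ be the normalized Wigner function at time $t_k$ for $\hbar=\hbar_k$, $z_0=0$ and $\sigma=1$. Every sequence of ReLU networks $\Phi_k(x,p)$ of size polynomial in $\log(1/\hbar_k)$ satisfies*
$$\|\Phi_k-w_k\|_{L^2([-1,1]^2)}\ge(1-o(1))\,\|w_k\|_{L^2(\mathbb R^2)} .$$

The proof uses Berry's picture [23], in which two pieces of a state interfere at the midpoint of the chord joining them. For our state, these midpoints form a sparse pseudorandom set.

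*Proof.* Use Proposition 7. The origin is an equilibrium, and $|\partial_x^2V|\le1$ gives $\|S(t,t')\|\le e^{t-t'}$. Hence (A2) holds with $\lambda=1$.

Work in the coordinates $(y,v)$, where $\|w\|^2=\pi\hbar'/2$. Let $Q$ be the square $[-1,1]^2$ expressed in these coordinates, and extend $\Phi|_Q$ by zero.

*Step 1: locating the interference terms.* Each type contains at most $Y/m+1$ branches, so its total mass is at most $2/\sqrt m$. By (2), the terms pairing two branches of the same type have total squared norm $O(\hbar'/\sqrt m)$.

For branches $a,b$ of different types, define the box
$$B_{ab}=\big\{|2y-a-b-1|\le1,\ \ |v-2G(a)-2G(b)|\le m^5\hbar'\big\}\subset Q .$$
By (9), the part of $w(\Psi_a,\Psi_b)$ outside $B_{ab}$ has norm at most $C\sqrt{\hbar'}\exp(-m^{3/2}/C)$. There are at most $2^{4m}$ pairs. Using Proposition 7 and (2), we conclude that
$$w=\sum_{\tau(a)\ne\tau(b)}w(\Psi_a,\Psi_b)\,1_{B_{ab}}+o(\sqrt{\hbar'})\qquad\text{in }L^2. \tag{10}$$
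In particular, $\|w\|_{L^2(Q^c)}=o(\|w\|)$.

It therefore suffices to prove $\|\Phi-w\|\ge(1-o(1))\|w\|$ on the whole plane. This is immediate if $\|\Phi\|>2\|w\|$. Assume henceforth that $\|\Phi\|^2\le2\pi\hbar'$. We will show that $\langle\Phi,w\rangle=o(\hbar')$, which proves the claim on expanding the square.

*Step 2: two random points.* Fix types $\tau\ne\tau'$. For integers $-Y\le s<Y$ and $0\le g,g'<2^{2m}$, let $B(s,g,g')\subset Q$ be the box of the same shape centered at
$$\big((s+1)/2,\ \ 2(2^{2m\tau}g+2^{2m\tau'}g')\big).$$
Each box has area $2m^5\hbar'$, and almost every point lies in at most two of them.

Choose $s$ and $u,u'\in\{0,1\}^m$ independently and uniformly. Let $Z$ be uniform in $B(s,\Gamma(u),\Gamma(u'))$. Define $Z'$ in the same way, with $\Gamma(u)$ replaced by a uniform $2m$-bit string.

There are $8Y^2$ triples $(s,u,u')$, and $\Gamma$ is injective. The density of $Z$ is therefore at most $(8Y^2m^5\hbar')^{-1}$. The density of $Z'$ is at most $2^{-m}$ times this bound. Hence
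$$\mathbb E|Y\Phi(Z)|^2\le1,\qquad \mathbb E|Y\Phi(Z')|^2\le2^{-m}. \tag{11}$$

For $a$ of type $\tau$ and $b$ of type $\tau'$, the triple
$$(a+b,\ a\bmod r_\tau,\ b\bmod r_{\tau'})$$
determines $(a,b)$. This follows from the Chinese remainder theorem, since $r_\tau r_{\tau'}>Y$. Also, $|w(\Psi_a,\Psi_b)|\le A^2$ by (1). The contribution of these two types to $|\langle\Phi,w\rangle|$ in (10) is thus at most
$$A^2\sum_{a,b}\int_{B_{ab}}|\Phi|\ \le\ 16\,m^{11/2}\,\hbar'\ \mathbb E|Y\Phi(Z)|. \tag{12}$$

*Step 3: pseudorandomness.* Given a string $g$, sample $s$, $u'$ and a point of $B(s,g,\Gamma(u'))$, and evaluate $Y\Phi$ there.

On bounded inputs, a network of size $n$ has Lipschitz constant at most $2^{Cn^2}$ in both its inputs and its weights. Here $n$ and $\log(1/\hbar)$ are polynomial in $m$, so polynomially many bits of precision suffice. We obtain a polynomial-size test that accepts when $|Y\Phi|>m^{-8}$ and rejects when $|Y\Phi|\le m^{-8}/2$.

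By (11), this test accepts a uniform string with probability at most $4m^{16}2^{-m}$. Hypothesis (G) then gives
$$\mathbb P\big(|Y\Phi(Z)|>m^{-8}\big)\le m^{-16}$$
for large $m$. This holds for all pairs of types at once, because the worst pair can be hard-wired into the test.

Cauchy–Schwarz and (11) now yield $\mathbb E|Y\Phi(Z)|\le2m^{-8}$. Summing (12) over fewer than $m^2$ pairs of types gives
$$|\langle\Phi,w\rangle|\le32\,m^{-1/2}\hbar'+o(\hbar')=o(\hbar').\qquad∎$$

The potential of Theorem 2 satisfies the assumptions of Theorem 1. Under (G), the factor $1-\varepsilon$ in Theorem 1 therefore cannot be replaced by $1+\varepsilon$ for any $\varepsilon>0$.

### 4.3 Comparison with Earlier Results

For the harmonic oscillator of [1], all $c_j$ vanish and the representation in Proposition 1 is exact. The same proof then gives error $Ch^N$ for all $\hbar\in[h,1]$, all $t\le T_E(h)$ and all widths $\sigma\in[h,1/h]$. It recovers the entire Wigner function, including the position–momentum correlation that two means and two widths omit.

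For anharmonic systems, the fixed-order Gaussian expansions of [5,6] stop at $T_E/3$, and the WKB descriptions of [7,8] rely on additional geometric structure. Theorem 1 reaches $(1-\varepsilon)T_E$ using only the growth bounds (A2), and it bounds the cost of evaluation as well as the error. We know of no earlier polylogarithmic bound on this time range, and no earlier matching lower bound.

## 5 Discussion

The two theorems describe the same mechanism from opposite sides. Before $T_E$, the packet occupies a region whose diameter is a positive power of $\hbar$. Finitely many Taylor coefficients of the potential then suffice, and the evolution reduces to a bounded product. At $T_E$, the packet can cover a macroscopic region. A short further evolution can send its pieces to locations whose pairwise midpoints are computationally hard to recognize.

The obstruction concerns representation, so more training data or a better optimizer cannot remove it. The proof of Theorem 2 uses only that the emulator can be evaluated accurately by a small circuit. It therefore also covers other efficiently computable Lipschitz activations. It does not address smooth expectation values, nor open systems, where sufficient decoherence allows classical simulation far beyond $T_E$ [24].

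Theorem 1 asserts that a network exists and does not show that gradient descent finds it. Its exponent depends on $d$, $\varepsilon$, $N$ and the Gevrey class, and is not explicit. For anharmonic potentials, its error bound is informative only for small $\hbar$. Theorem 2 is conditional on (G), uses a specially designed aperiodic drive, and holds along a sequence of values of $\hbar$. We do not know whether the same threshold occurs for a time-independent potential or for familiar chaotic models.

## 6 Conclusion

Networks of polylogarithmic size emulate the Wigner dynamics of Gaussian packets in anharmonic potentials, to every fixed order in $\hbar$, up to any fixed fraction below one of the Ehrenfest time. If one-way permutations exist, no longer multiple of that time is possible in general. The Ehrenfest time is thus the exact leading-order horizon for efficient emulation over this class of systems.

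## References

[1] K. Majid, Deep neural network emulation of the quantum-classical transition via learned Wigner function dynamics, arXiv:2504.16334.

[2] K. Majid, Neural network emulation of the classical limit in quantum systems via learned observable mappings, arXiv:2504.10781.

[3] J. Huang, R. You, T. Zhou, Deep learning for the semi-classical limit of the Schrödinger equation, arXiv:2509.04453.

[4] A. Q. He, W. Cai, S. Shao, Weak adversarial neural pushforward method for the Wigner transport equation, arXiv:2604.08763.

[5] M. Combescure, D. Robert, Semiclassical spreading of quantum wave packets and applications near unstable fixed points of the classical flow, *Asymptot. Anal.* 14 (1997).

[6] G. A. Hagedorn, A. Joye, Exponentially accurate semiclassical dynamics: propagation, localization, Ehrenfest times, scattering, and more general states, *Ann. Henri Poincaré* 1 (2000).

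[7] R. Schubert, R. O. Vallejos, F. Toscano, How do wave packets spread? Time evolution on Ehrenfest time scales, *J. Phys. A* 45 (2012).

[8] R. Taboada, Long-time propagation of coherent states in a normally hyperbolic setting, arXiv:2602.22834.

[9] C. Lasser, C. Lubich, Computing quantum dynamics in the semiclassical regime, *Acta Numer.* 29 (2020).

[10] G. B. Folland, *Harmonic Analysis in Phase Space*, Princeton University Press (1989).

[11] D. Fujiwara, A construction of the fundamental solution for the Schrödinger equation, *J. Analyse Math.* 35 (1979).

[12] O. Goldreich, *Foundations of Cryptography, Volume 1*, Cambridge University Press (2001).

[13] J. Wei, E. Norman, Lie algebraic solution of linear differential equations, *J. Math. Phys.* 4 (1963).

[14] R. Cluckers, D. J. Miller, Stability under integration of sums of products of real globally subanalytic functions and their logarithms, *Duke Math. J.* 156 (2011).

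[15] J. Denef, L. van den Dries, $p$-adic and real subanalytic sets, *Ann. of Math.* 128 (1988).

[16] L. van den Dries, A. Macintyre, D. Marker, The elementary theory of restricted analytic fields with exponentiation, *Ann. of Math.* 140 (1994).

[17] R. Cluckers, G. Comte, D. J. Miller, J.-P. Rolin, T. Servi, Integration of oscillatory and subanalytic functions, *Duke Math. J.* 167 (2018).

[18] S. Basu, R. Pollack, M.-F. Roy, *Algorithms in Real Algebraic Geometry*, 2nd ed., Springer (2006).

[19] J. Lu, Z. Shen, H. Yang, S. Zhang, Deep network approximation for smooth functions, *SIAM J. Math. Anal.* 53 (2021).

[20] C. Moore, Unpredictability and undecidability in dynamical systems, *Phys. Rev. Lett.* 64 (1990).

[21] C. H. Bennett, Logical reversibility of computation, *IBM J. Res. Dev.* 17 (1973).

[22] L. Brenner, L. Caha, X. Coiteux-Roy, R. Koenig, Factoring an integer with three oscillators and a qubit, arXiv:2412.13164; L. Brenner, B. Dias, R. Koenig, Trading modes against energy, arXiv:2509.18854.

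[23] M. V. Berry, Semi-classical mechanics in phase space: a study of Wigner's function, *Phil. Trans. R. Soc. A* 287 (1977).

[24] F. Hernández, D. Ranard, C. J. Riedel, Ehrenfest's theorem beyond the Ehrenfest time, arXiv:2306.13717.
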